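# A short proof of global existence in three-dimensional nonlinear thermoelasticity, without a null condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou recently proved small-data global existence for the quadratic system of isotropic thermoelasticity in $\mathbb R^3$ under a null condition. We give a short proof of their theorem, including all its energy bounds. It rests on one linear energy inequality, one product estimate and a bootstrap on the ordinary vector-field energy. It also shows that neither the null condition nor the $L^{6/5}$ hypothesis is needed for global existence.

## 1. Results

We study, on $[0,\infty)\times\mathbb R^3$, the system
$$
u_{tt}+Au+\nabla\Theta=\operatorname{div}B(U,U),\qquad 
\Theta_t+(1+\Theta)\operatorname{div}u_t=k\Delta\big(\Theta-\tfrac12\Theta^2\big).\tag{1}
$$
Here $\partial=(\partial_t,\nabla)$, $U=(\partial u,\Theta)$, $k>0$, and $A=-c_2^2\Delta-(c_1^2-c_2^2)\nabla\operatorname{div}$ with $c_1>c_2>0$. The symmetric bilinear map $B$ is given by
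$$
B(U,U)^a_i=g^{abc}_{ijl}\,\partial_ju^b\partial_lu^c+g^{ab}_{ij}\,\Theta\,\partial_ju^b+\delta^a_i\Theta^2,
\qquad (\operatorname{div}B)^a=\partial_iB^a_i .
$$
The two tensors are constant, isotropic, and symmetric under permutations of the pairs $(a,i),(b,j),(c,l)$. This is the system of Xu and Zhou [XZ], in the divergence form given there.

Write $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm, and let $r=|x|$, $\Omega=x\wedge\nabla$ and $S=t\partial_t+x\cdot\nabla$. For a word $\alpha$ in the fields $\partial,\Omega,S$, let $\Theta^\alpha$ be that word applied to $\Theta$. Define $u^\alpha$ in the same way, with $\Omega_i$ replaced by $\Omega_i-\mathbf e_i\wedge{}$ and $S$ by $S-1$. Time derivatives at $t=0$ are computed from (1). The Helmholtz decomposition $u=u_{cf}+u_{df}$ into curl-free and divergence-free parts gives
$$
U^\alpha=(\partial u^\alpha,\Theta^\alpha)=P^\alpha+Z^\alpha,\qquad 
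P^\alpha=(\partial u^\alpha_{cf},\Theta^\alpha),\qquad Z^\alpha=(\partial u^\alpha_{df},0).
$$

### Previous results

In pure elasticity small solutions can blow up (John [J]), and they are global under a null condition (Sideris [S1, S2], Agemi [Ag]). In thermoelasticity, Racke [R] and Ponce and Racke [PR] proved global existence when the purely elastic quadratic terms are absent. The best result we know is that of [XZ]. To state it, put
$$
\mathcal E[w,\theta]=\tfrac12\big(\|w_t\|^2+\langle Aw,w\rangle+\|\theta\|^2\big)+k\int_0^t\|\nabla\theta\|^2,\qquad \nabla^{-1}=\nabla(-\Delta)^{-1},
$$
$$
\widetilde E_\kappa=\sum_{|\alpha|\le\kappa-1}\Big(\sum_{|a|\le1}\mathcal E[\nabla^au^\alpha,\nabla^a\Theta^\alpha]+\mathcal E[\nabla^{-1}u^\alpha_{cf},\nabla^{-1}\Theta^\alpha]\Big).
$$
Their null condition says that the stored energy contains no term $(\operatorname{div}u)|\operatorname{curl}u|^2$. Their data lie in weighted Sobolev spaces based on $L^2$, and also on $L^{6/5}$ for the curl-free and thermal parts.

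**Theorem A** ([XZ]). *Let $\kappa\ge9$ and $0<\delta<1/4$, and assume the null condition. There are $C_0,\varepsilon_0>0$ such that, if*
$$\widetilde E_{\kappa-2}(0)\exp\big(C_0\widetilde E_\kappa(0)^{1/2}\big)\le\varepsilon^2,\qquad 0<\varepsilon\le\varepsilon_0,$$
*then (1) has a unique global classical solution, and*
$$\widetilde E_{\kappa-2}(t)\le C_0^2\varepsilon^2,\qquad \widetilde E_\kappa(t)\le C_0^2\widetilde E_\kappa(0)\langle t\rangle^{C_0\varepsilon+\delta}.$$

### What is new

With sums over $|\alpha|\le n$, define
$$
e_n^2=\sum\|U^\alpha\|_{H^1}^2,\quad b_n^2=\sum\|\nabla P^\alpha\|^2,\quad D_n^2=b_n^2+\sum\|\Delta\Theta^\alpha\|^2,\quad E_n=e_n^2+\int_0^tD_n^2 .
$$
For the negative norms, which play no part in the existence proof, define
$$
y_n^2=\sum\|P^\alpha\|_{\dot H^{-1}}^2,\qquad p_n^2=\sum\|P^\alpha\|^2,\qquad Y_n(t)=\sup_{[0,t]}(E_n+y_n^2)+\int_0^tp_n^2 .
$$

**Theorem 1.** *Let $m\ge8$. No null condition is assumed. There are $\nu_0,C>0$, depending only on $m$ and the coefficients of (1), with the following property. Suppose that $\nu>0$ and*
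$$E_{m-2}(0)\le\nu^2,\qquad \nu\log\big(3+E_m(0)\big)\le\nu_0 .$$

*(i) There is a unique global classical solution with $U\in C_tH^{m+1}$ and $\Theta\in L^2_{t,\rm loc}H^{m+2}$. It satisfies*
$$E_{m-2}(t)\le C\nu^2,\qquad E_m(t)\le CE_m(0)(1+t)^{C\nu}.$$

*(ii) If also $Y_{m-2}(0)\le\nu^2$ and $Y_m(0)<\infty$, the same two bounds hold with $Y$ in place of $E$.*

**Theorem 1 implies Theorem A.** Take $m=\kappa-1$ and, for nonzero data, $\nu^2=Y_{m-2}(0)$. By definition, $\widetilde E_{n+1}(0)\sim Y_n(0)$ and $\widetilde E_{n+1}(t)\lesssim Y_n(t)$. If $C_0\ge1$, the hypothesis of Theorem A gives
$$\nu\le\nu\log(3+E_m(0))\lesssim \widetilde E_{\kappa-2}(0)^{1/2}\exp\big(\tfrac12\widetilde E_\kappa(0)^{1/2}\big)\le\varepsilon .$$
The implicit constants do not depend on $C_0$. So Theorem A follows for large $C_0$ and small $\varepsilon_0$, even with $\delta=0$. ∎

The proof in [XZ] couples eight functionals: ordinary, cone-weighted, time-weighted and inverse-derivative energies, each at two orders. It then treats the trilinear interactions of the Helmholtz components case by case. Three observations replace this scheme.

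1. The field $S$ turns dissipation into decay by a one-line identity, so no time-weighted energy is needed.
2. The energy multiplier $u_t$ has size $r/t$. Uniform bounds therefore need only some power decay of $\|r\operatorname{div}B\|$. The one term lacking it is a gradient, which the dissipation handles directly.
3. Slow growth already controls the low energy for an exponentially long time. After that time a crude estimate in terms of the high energy suffices, so no delicate derivative count is needed.

We keep from [XZ] the Helmholtz splitting and the extra spatial derivative in the energy. The use of two energy levels follows [S1, S2]. The cross term in Lemma 4 is Kawashima's device [Ka], also used in [XZ]. Commuting $S$ with a diffusion term follows Kessenich [Ke]. Lemmas 2 and 3(b) are simple variants of estimates in [KS, S2], and we prove them. Apart from textbook analysis, only the classical local existence theory is quoted.

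## 2. Three lemmas

Put $\tau=1+t$. We use the following standard facts:
$$
\|f/r\|\le2\|\nabla f\|,\qquad \|\nabla f\|^2=\|\operatorname{div}f\|^2+\|\operatorname{curl}f\|^2,\qquad \|f/r\|\lesssim\|\langle r\rangle^{-1}f\|_{H^1}.\tag{2}
$$
The first two hold whenever $\langle r\rangle^{-1}f\in L^2$, by cutting off at large radius. The third follows from the first. For functions in $H^2$, Sobolev's inequality gives
$$
\|f\|_{L^\infty}+\|\nabla f\|_{L^4}\lesssim\|\nabla f\|_{H^1},\qquad 
\|\nabla(f_1f_2)\|_{H^1}\lesssim\|\nabla f_1\|_{H^1}\|\nabla f_2\|_{H^1}.\tag{3}
$$

The sign $\lesssim_\Omega$ means that the inequality holds after any one function $f_i$ on the right, *of our choice*, is replaced by $\Omega^{\le2}f_i=(\Omega^af_i)_{|a|\le2}$.

**Lemma 2.** *We have $\|\langle r\rangle f\|_{L^\infty}\lesssim\|\Omega^{\le2}f\|_{H^2}$ and*
$$\int r|f_1f_2f_3|\lesssim_\Omega\|f_1\|^{1/2}\|\partial_rf_1\|^{1/2}\|f_2\|\,\|f_3\|,\tag{4}$$
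$$\|rf_1f_2\|\lesssim_\Omega\|f_1\|^{1/2}\|\partial_rf_1\|^{1/2}\|f_2\|,\tag{5}$$
$$\|f_1f_2\|_{H^2}\lesssim_\Omega\|\langle r\rangle^{-1}f_1\|_{H^2}\|f_2\|_{H^2}.\tag{6}$$

*Proof.* Radial integration from infinity gives $r^2\|f(r\cdot)\|_{L^2(\mathbb S^2)}^2\le2\|f\|\|\partial_rf\|$. Also $\|f\|_{L^\infty(\mathbb S^2)}\lesssim\|\Omega^{\le2}f\|_{L^2(\mathbb S^2)}$. With $H^2\subset L^\infty$, these prove the first claim.

For (4), put the chosen function in $L^\infty(\mathbb S^2)$ and the others in $L^2(\mathbb S^2)$. Then use the radial bound for $f_1$ and Cauchy–Schwarz in $r$. Duality gives (5).

For (6), put $f=\langle r\rangle^{-1}f_1$. Then
$$\|f_1f_2\|_{H^2}\lesssim\|ff_2\|_{H^2}+\sum_{i+j\le2}\|r\,\nabla^if\,\nabla^jf_2\|.$$
Use that $H^2$ is an algebra, and apply (5) with the less differentiated factor in first place. ∎

**Lemma 3.** *(a) $t\|f(t)\|^2\lesssim\int_0^t(\|f\|^2+\|Sf\|^2)$.*

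*(b) Let $L=\|\partial w\|_{H^1}+\|\Omega\partial w\|+\|S\partial w\|$ and $\Box=\partial_t^2-c_2^2\Delta$. Then*
$$\|\langle r\rangle^{-1}w_t\|_{H^1}\lesssim\tau^{-1}L,\qquad 
\|\langle r\rangle^{-1}\nabla w\|_{H^1}\lesssim\tau^{-1}L+\|\Box w\|.$$

*Proof.* (a) Integrate the identity $\frac d{dt}(t\|f\|^2)=4\|f\|^2+2\langle f,Sf\rangle$.

(b) We may assume that $t\ge1$ and that $w$ is scalar. Put $J_0=tw_t+x\cdot\nabla w$ and $J=c_2^2t\nabla w+xw_t$. Then
$$\nabla J_0=(S+1)\nabla w,\qquad \operatorname{div}J=(S+3)w_t-t\Box w,\qquad\operatorname{curl}J=-\Omega w_t .$$
By (2), $\|\langle r\rangle^{-1}J_0\|_{H^1}\lesssim L$ and $\|\langle r\rangle^{-1}J\|_{H^1}\lesssim L+t\|\Box w\|$. Since $\|\langle r\rangle^{-1}x\otimes\partial w\|_{H^1}\lesssim L$, the claim follows. ∎

Let $h(t,x)$ be a symmetric linear map on $3\times3$ matrices. Assume that $h\in L^\infty_tW^{2,\infty}$, $h_t\in L_t^\infty W^{1,\infty}$, and $\|h\|_{W^{1,\infty}}$ is small. Put $A_hw=Aw-\operatorname{div}(h\nabla w)$. For $|\alpha|\le n$ and fixed constants $c_{\alpha\beta}$, consider
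$$
\begin{aligned}
w^\alpha_{tt}+A_hw^\alpha+\nabla\theta^\alpha&=F^\alpha,\\
\theta^\alpha_t-k\Delta\theta^\alpha+\operatorname{div}w^\alpha_t&=G^\alpha+\sum_{|\beta|<|\alpha|}c_{\alpha\beta}\Delta\theta^\beta ,
\end{aligned}\tag{7}
$$
where $(\partial w^\alpha,\theta^\alpha)\in C_tH^1$, $\theta^\alpha\in L^2_tH^2$, $F^\alpha\in L^2_tH^1$ and $G^\alpha\in L^2_tL^2$.

**Lemma 4.** *Put*
$$e^2=\sum\|(\partial w^\alpha,\theta^\alpha)\|_{H^1}^2,\qquad D^2=\sum\big(\|\nabla\theta^\alpha\|_{H^1}^2+\|\partial\operatorname{div}w^\alpha\|^2\big).$$
*There are constants $c,\sigma>0$ and an absolutely continuous function $Q\sim e^2$ such that*
$$
Q'+cD^2\lesssim\sum\Big(|\langle F^\alpha,\psi^\alpha\rangle|+|\langle G^\alpha,\theta^\alpha\rangle|+\|G^\alpha\|^2\Big)+\big(\|h_t\|_{W^{1,\infty}}+\|h\|_{W^{1,\infty}}^2\big)e^2,
$$
*where $\psi^\alpha=(1+A_h)w^\alpha_t-\sigma\nabla(2\theta^\alpha+\operatorname{div}w^\alpha)$. In particular, $|\langle F^\alpha,\psi^\alpha\rangle|\lesssim\|F^\alpha\|_{H^1}\,e$.*

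*Proof.* First take a single pair $(w,\theta)$, without the sum in (7). Put $\phi=\operatorname{div}w$ and
$$2Q_0=\langle(1+A_h)w_t,w_t\rangle+\langle A_hw,w\rangle+\|A_hw\|^2+\|\theta\|^2+c_1^2\|\nabla\theta\|^2 .$$
Test the equations against $(1+A_h)w_t$ and $(1-c_1^2\Delta)\theta$. Since $A\nabla\theta=-c_1^2\nabla\Delta\theta$, the constant-coefficient coupling terms cancel, and
$$
\begin{aligned}
Q_0'+k\|\nabla\theta\|^2+kc_1^2\|\Delta\theta\|^2={}&\langle F,(1+A_h)w_t\rangle+\langle G,(1-c_1^2\Delta)\theta\rangle\\
&-\langle h\nabla w_t,\nabla^2\theta\rangle+O(\|h_t\|_{W^{1,\infty}}e^2).
\end{aligned}
$$
The equations also give
$$
\begin{aligned}
\frac d{dt}\langle\phi_t,2\theta+\phi\rangle={}&-\|\phi_t\|^2+2\langle\phi_t,k\Delta\theta+G\rangle\\
&-\big\langle c_1^2\nabla\phi-\nabla\theta+\operatorname{div}(h\nabla w)+F,\ \nabla(2\theta+\phi)\big\rangle .
\end{aligned}
$$
Both identities are justified by mollifying in $x$ and using Friedrichs' commutator lemma. The second supplies the negative terms $-\|\phi_t\|^2-c_1^2\|\nabla\phi\|^2$. The terms containing $h$ explicitly are $O(\|h\|_{W^{1,\infty}}eD)$. For small $\sigma$, Young's inequality now proves the claim with $Q=Q_0+\sigma\langle\phi_t,2\theta+\phi\rangle$. We have $Q\sim e^2$ because $A$ is elliptic and $h,\sigma$ are small.

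In general, let $D_\alpha^2$ be the term of $D^2$ with index $\alpha$. The sum in (7) contributes at most $\frac c2D_\alpha^2+C\sum_{|\beta|<|\alpha|}D_\beta^2$ to the inequality with that index. Multiply this inequality by $\lambda^{|\alpha|}$ and add over $\alpha$. For a small fixed $\lambda>0$, these contributions are absorbed. ∎

## 3. The commuted system and local solutions

By isotropy, (1) is invariant under rotations. Also $(S+1)\partial=\partial S$ and $(S+1)\partial^2=\partial^2(S-1)$. Apply $\partial$, the rotations and $S+1$ repeatedly to (1). We find that $(u^\alpha,\Theta^\alpha)$ solves (7) with $h=0$, $F^\alpha=N^\alpha$ and $G^\alpha=M^\alpha$, where
$$N^\alpha=\operatorname{div}B^\alpha,\qquad B^\alpha=\sum B(U^\beta,U^\gamma).$$
The sum runs over the splittings of $\alpha$ into two complementary subwords. The term $M^\alpha$ is a linear combination of
$$\Theta^\beta\operatorname{div}u^\gamma_t\quad\text{and}\quad\Delta(\Theta^\beta\Theta^\gamma),\qquad|\beta|+|\gamma|\le|\alpha|.$$

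The Helmholtz projections commute with translations, rotations and dilations. Hence $\partial$, $\Omega$ or $S$, applied to a component of $U^\alpha$, $P^\alpha$ or $Z^\alpha$, gives a linear combination of components of the same family, of order at most $|\alpha|+1$. Moreover,
$$\Box u^\alpha_{df}=(N^\alpha)_{df},\qquad\|\nabla P^\alpha\|^2=\|\partial\operatorname{div}u^\alpha\|^2+\|\nabla\Theta^\alpha\|^2.\tag{8}$$

For small $|U|$, (1) is a symmetric hyperbolic–parabolic composite system for $U$. The $(u_t,\nabla u)$ block is symmetrised by the Hessian of the mechanical energy. Let $\mathcal X^s$ be the class $U\in C_tH^s$, $\Theta\in L^2_tH^{s+1}$. We use the classical local theory ([VK], [Ka, Chapter II, in particular Theorem 2.9]; see also [An]):

- Data in $H^{m+1}$ that are small in $L^\infty$ give a unique solution in $\mathcal X^{m+1}$, for a time depending only on their $H^{m+1}$ norm.
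- The linearisation about this solution is uniquely solvable in $\mathcal X^s$, $1\le s\le m$, for data in $H^s$ and sources in $L^2_tH^s\times L^2_tH^{s-1}$.

If $E_m(0)<\infty$, then $U^\alpha\in\mathcal X^{m+1-|\alpha|}$ for all $|\alpha|\le m$. To see this, induct on $|\alpha|$ and put $s=m+1-|\alpha|$. The function $U^\alpha$ solves the linearised system, with sources built from the $U^\beta\in\mathcal X^{s+1}$, $|\beta|<|\alpha|$. These sources are admissible because $H^{s+1}$ is an algebra. So there is a solution in $\mathcal X^s$ with data $U^\alpha(0)\in H^s$. The inductive hypothesis and the equations give $\langle r\rangle^{-1}U^\alpha\in\mathcal X^0$. The $L^2$ energy estimate with weight $\langle r\rangle^{-2}$ therefore shows that the two solutions agree.

Thus $E_n$ is finite and continuous for $n\le m$, and we have the regularity required in Lemma 4.

## 4. The product estimate

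From now on we work on an interval $[0,T]$ on which
$$E_{m-2}(t)\le\eta^2,\tag{9}$$
with $\eta$ small. Implicit constants are independent of $\eta$, $T$ and the data. Lemma 3(a), applied to $\nabla P^\alpha$, and the bound $b_n\le e_n$ give
$$b_{n-1}\lesssim\tau^{-1/2}E_n^{1/2}\quad(n\le m),\qquad\text{so}\qquad b_{m-3}\lesssim\eta\tau^{-1/2}.\tag{10}$$
Define
$$X_n=\sum_{|\alpha|<n}\|\langle r\rangle^{-1}Z^\alpha\|_{H^2},\qquad 
\Pi_n=\sum_{\substack{|\beta|+|\gamma|\le n\\|\gamma|\le|\beta|<n}}\|\nabla(U^\beta\otimes U^\gamma)\|_{H^1}.$$

**Lemma 5.** *We have $X_{m-3}\lesssim\eta\tau^{-1}$. For $m-3\le n\le m$,*
$$X_n\lesssim\tau^{-1}e_n+\tau^{-1/2}b_n,\qquad\Pi_n\lesssim\eta\,(\tau^{-1}e_n+\tau^{-1/2}b_n).$$

*Proof.* Apply Lemma 3(b) to $u^\alpha_{df}$ and $\nabla u^\alpha_{df}$ for $|\alpha|<n$. By (8),
$$X_n\lesssim\tau^{-1}e_n+\Pi_n.\tag{11}$$
In $\Pi_n$, write
$$U^\beta\otimes U^\gamma=Z^\beta\otimes U^\gamma+P^\beta\otimes Z^\gamma+P^\beta\otimes P^\gamma .$$
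Use (3) for the last product. Use (6) for the first two, with the weight on $Z$ and the rotations placed by this rule:

$(*)$ *Rotate the $\gamma$ factor if $|\gamma|\le2$, and the $\beta$ factor otherwise.*

The $\beta$ factor then has order at most $n-1$. The $\gamma$ factor has order at most $\max(4,m/2)\le m-4$. Hence
$$\Pi_n\lesssim\eta X_n+X_{m-3}\,e_n+b_{m-3}\,b_n.\tag{12}$$
For $n=m-3$, (9)–(12) give $X_{m-3}\lesssim\eta\tau^{-1}+\eta X_{m-3}$, which proves the first claim. Insert this and (10) into (12), and use (11) to absorb $\eta X_n$. ∎

We record three consequences. First, by Lemma 2, (3), (10) and Lemma 5,
$$\|U\|_{W^{1,\infty}}\lesssim X_{m-3}+b_{m-3}\lesssim\eta\tau^{-1/2},\qquad\|U_t\|_{W^{1,\infty}}\lesssim\eta\tau^{-1}.\tag{13}$$
The second bound uses $\tau|f_t|\le|f_t|+|Sf|+r|\nabla f|$ and $\|\langle r\rangle U^\gamma\|_{L^\infty}\lesssim e_5\le\eta$ for $|\gamma|\le2$.

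Second, with $R=1+E_m^{1/2}$,
$$X_{m-1}+\Pi_{m-1}\lesssim\tau^{-1}R,\qquad X_m+b_{m-1}\lesssim\tau^{-1/2}R.\tag{14}$$

Third, for $|\alpha|\le n\le m$,
$$\|M^\alpha\|_{\dot H^{-1}}+\|M^\alpha\|\lesssim\eta D_n+b_{m-3}\,e_n.\tag{15}$$
Indeed, the terms $\Delta(\Theta^\beta\Theta^\gamma)$ are bounded by $C\eta D_n$, by (3). Since $L^{6/5}\subset\dot H^{-1}$, the other terms are bounded by $C\|\Theta^\beta\|_{H^2}\|\nabla P^\gamma\|$. This is $\lesssim\eta D_n$ if $|\beta|\le m/2$, and $\lesssim(e_n+D_n)b_{m-3}$ otherwise.

## 5. Proof of Theorem 1(i)

### Step 1. Slow growth

We claim that
$$E_n(t)\le C_1E_n(0)\,\tau^{C_1\eta}\qquad\text{for } n=m-2\text{ and }n=m.\tag{16}$$

Define $h$ by $hH=2B((0,H,0),U)$ for matrices $H$. It is symmetric because the tensors $g$ are. Apply Lemma 4 to $(u^\alpha,\Theta^\alpha)$ with
$$F^\alpha=N^\alpha-\operatorname{div}(h\nabla u^\alpha),\qquad G^\alpha=M^\alpha .$$
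For $|\alpha|=n$, the subtraction removes the terms of $B^\alpha$ containing $\nabla u^\alpha$. So the only products in $F^\alpha$ not covered by $\Pi_n$ are $\Theta^\alpha U=\Theta^\alpha Z+\Theta^\alpha P$. By (6), (3), (10) and Lemma 5,
$$\|F^\alpha\|_{H^1}\lesssim\Pi_n+X_{m-3}(e_n+D_n)+b_{m-3}D_n\lesssim\eta\,(\tau^{-1}e_n+\tau^{-1/2}D_n).$$
Together with (13) and (15), this gives
$$Q'+cD_n^2\lesssim\eta\,(D_n^2+\tau^{-1}e_n^2),\qquad Q\sim e_n^2 .$$
Absorb $\eta D_n^2$ and apply Gronwall's lemma to obtain (16).

### Step 2. An integrable rate, with loss of derivatives

We claim that, for $0\le t_0\le t\le T$,
$$E_{m-2}(t)\le C_2E_{m-2}(t_0)+C_2\int_{t_0}^t(1+s)^{-5/4}\big(1+E_m(s)\big)^{3/2}ds.\tag{17}$$

Apply Lemma 4 with $h=0$ and $n=m-2$. By (15) and (9), the terms containing $M^\alpha$ are $O(\eta D_{m-2}^2)$ and are absorbed. By (14), the $\sigma$ part of $\psi^\alpha$ contributes $O(\Pi_{m-1}b_{m-2})=O(\tau^{-3/2}R^2)$. It remains to prove
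$$|\langle N^\alpha,(1+A)u^\alpha_t\rangle|\lesssim\tau^{-5/4}R^3,\qquad|\alpha|\le m-2.\tag{18}$$
In this step we always put the two rotations on the factor of lower order. Its order then stays at most $(m-2)/2+2\le m-2$.

*Structure of the nonlinearity* (compare [S1, Ag]). Let $\Phi(H)=g^{abc}_{ijl}H^a_iH^b_jH^c_l$. For a unit vector $\omega$, the cubic form $v\mapsto\Phi(v\otimes\omega)$ is invariant under rotations about $\omega$. It therefore equals $\mu_1(v\cdot\omega)^3+\mu_2(v\cdot\omega)|v\wedge\omega|^2$, and by isotropy $\mu_1,\mu_2$ do not depend on $\omega$. Thus
$$\Phi(\nabla u)=\mu_1(\operatorname{div}u)^3+\mu_2(\operatorname{div}u)|\operatorname{curl}u|^2+\widetilde\Phi(\nabla u),$$
where the symmetric tensor of $\widetilde\Phi$ satisfies $\tilde g^{abc}_{ijl}\omega_i\omega_j\omega_l=0$. The null condition of [XZ] is $\mu_2=0$.

The elastic part of $B(U,U)$ is $\frac13\Phi'(\nabla u)$. Hence
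$$N^\alpha=\nabla f+N_0^\alpha,\qquad f=\frac{\mu_2}3\sum\operatorname{curl}u^\beta\cdot\operatorname{curl}u^\gamma .$$
Here $N_0^\alpha$ consists of terms $\tilde g^{abc}_{ijl}\,\partial_i\partial_j(u^\beta)^b\,\partial_l(u^\gamma)^c$, and of first derivatives of products of $U^\gamma$ with $\operatorname{div}u^\beta$ or $\Theta^\beta$.

*The gradient term.* The function $f$ is bilinear in the $Z^\beta$. By (6) and (14),
$$|\langle\nabla f,(1+A)u^\alpha_t\rangle|=|\langle(1-c_1^2\Delta)f,\operatorname{div}u^\alpha_t\rangle|\lesssim X_{m-1}\,e_m\,b_{m-2}\lesssim\tau^{-3/2}R^3 .$$

*The other terms.* With $\omega=x/r$,
$$\partial_lw=\omega_l\partial_rw+O(|\Omega w|/r),\qquad\partial_i\partial_jw=\omega_i\omega_j\partial_r^2w+O(|\Omega\nabla w|/r).$$
The purely radial parts of the $\tilde g$ terms vanish, so
$$|N_0^\alpha|\lesssim\sum_{|\beta|+|\gamma|\le m-2}\big(|q^\beta||\nabla U^\gamma|+|\rho^\beta||U^\gamma|\big),$$
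where
$$q^\beta=(P^\beta,\ r^{-1}\Omega u^\beta),\qquad\rho^\beta=(\nabla P^\beta,\ r^{-1}\Omega^{\le1}U^\beta).$$
For $|\beta|\le m-2$ we have $\|q^\beta\|\lesssim R$ and $|\partial_rq^\beta|\lesssim|\rho^\beta|$. Splitting $U=P+Z$ and using (2) and (14), we also get
$$\|\rho^\beta\|\lesssim b_{m-1}+X_m\lesssim\tau^{-1/2}R.$$
Apply (5) with $f_1=q^\beta$ to the first product, and with $f_1=U^\gamma$ to the second. Since also $\|N_0^\alpha\|\lesssim\Pi_{m-1}$, we obtain
$$\|\langle r\rangle N_0^\alpha\|\lesssim\tau^{-1/4}R^2 .$$
The first bound in Lemma 3(b), applied to $u^\alpha$ and $\nabla u^\alpha$, gives
$$\|\langle r\rangle^{-1}(1+A)u^\alpha_t\|\lesssim\tau^{-1}R .$$
Multiplying these two bounds proves (18), and hence (17).

### Step 3. Closing the bootstrap

We may assume $C_1,C_2\ge1$. Put
$$\Lambda^2=2C_2\big(C_1\exp(C_1)+1\big),\qquad\eta=\Lambda\nu,\qquad 1+t_0=\exp(1/\eta).$$
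For $t\le\min(t_0,T)$, (16) gives $E_{m-2}(t)\le C_1\exp(C_1)\nu^2$.

If $\nu_0$ is small, the hypothesis of Theorem 1 gives $C_1\eta\le1/12$ and $1+E_m(0)\le\exp(1/(24\eta))$. For $t_0\le t\le T$, (16) then bounds the integral in (17) by
$$C_1^{3/2}\exp\Big(\frac1{16\eta}\Big)\int_{t_0}^\infty(1+s)^{-9/8}ds=8C_1^{3/2}\exp\Big(-\frac1{16\Lambda\nu}\Big)\le\nu^2,$$
again for small $\nu_0$. So (9) improves to $E_{m-2}\le\eta^2/2$ on $[0,T]$.

By continuity, (9) holds as long as the solution exists. Then $\|U\|_{L^\infty}$ stays small, and (16) bounds $\|U\|_{H^{m+1}}$ on bounded time intervals. The solution is therefore global, and (9) and (16) are the stated bounds. ∎

## 6. Proof of Theorem 1(ii)

Let $n\in\{m-2,m\}$ and $\bar E_n=\sup_{[0,t]}E_n$. The equations and (15) give $\partial_tP^\alpha\in L^2_{t,\rm loc}\dot H^{-1}$ for $|\alpha|\le m$. So $Y_n(t)$ is finite.

Frequencies $|\xi|\ge1$ contribute at most $C\bar E_n$ to $Y_n$. For the low frequencies, let $K$ be the Fourier multiplier $|\xi|^{-1}\mathbf 1_{|\xi|\le1}$. Apply Lemma 4 with $h=0$ to
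$$(w^\alpha,\theta^\alpha)=K(u^\alpha_{cf},\Theta^\alpha),\qquad F^\alpha=K(N^\alpha)_{cf},\qquad G^\alpha=KM^\alpha .$$
The resulting $e$ and $D$ are equivalent to the low-frequency parts of $y_n$ and $p_n$.

Since $\psi^\alpha$ is curl-free, $\langle F^\alpha,\psi^\alpha\rangle=-\langle B^\alpha,W\rangle$ with $W=\nabla K\psi^\alpha$. By Plancherel, $\|W\|\lesssim y_n$ and $\|\nabla W\|\lesssim p_n$. In each product $U^\beta\otimes U^\gamma$ with $|\gamma|\le|\beta|$, split $U^\gamma=P^\gamma+Z^\gamma$. Hölder's inequality gives
$$\int|W||U^\beta||P^\gamma|\le\|W\|_{L^6}\|U^\beta\|_{L^3}\|P^\gamma\|\lesssim p_n\,e_n\,p_{m-2}.$$
By (4) with $f_3=Z^\gamma/r$, rule $(*)$, (2) and Lemma 5,
$$\int|W||U^\beta||Z^\gamma|\lesssim(y_np_n)^{1/2}e_nX_{m-3}\lesssim\eta\tau^{-1}(y_np_n)^{1/2}e_n .$$

For the heat equation, we use
$$\|\Theta^\beta\operatorname{div}u_t^\gamma\|_{L^{6/5}}\lesssim\|P^\beta\|_{H^1}\|\nabla P^\gamma\|,\qquad\|\Theta^\beta\Theta^\gamma\|\lesssim\eta p_n,$$
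and (15). These give
$$|\langle G^\alpha,\theta^\alpha\rangle|+\|G^\alpha\|^2\lesssim y_n\big[(p_n+b_n)b_{m-2}+p_{m-2}b_n\big]+\eta p_n^2+\eta^2D_n^2+b_{m-3}^2e_n^2 .$$

Now integrate in time. Use Hölder's inequality, $\int b_{m-2}^2\le\eta^2$, $\tau^{-1}\in L^{4/3}_t$ and $\|p_n^{1/2}\|_{L^4_t}\le Y_n^{1/4}$. The result is
$$Y_n\lesssim Y_n(0)+\bar E_n+\eta Y_n+\big(Y_{m-2}\,\bar E_n\,Y_n\big)^{1/2}.$$
For $n=m-2$ the last term is at most $\eta Y_{m-2}$, so $Y_{m-2}\lesssim\nu^2$. For $n=m$, Young's inequality and part (i) then give
$$Y_m(t)\lesssim Y_m(0)+\bar E_m\lesssim Y_m(0)(1+t)^{C\nu}.$$
This proves Theorem 1, and with it Theorem A. ∎
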